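\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathrm B}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\Cp}{\mathrm{Cap}}
\newcommand{\Rg}{\mathrm{Range}}

\title{Optimal moment conditions for multipoint connectivity\\ in the branching interlacement process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the smallest number $N_k$ of trajectories of Zhu's branching interlacement that suffices to connect any $k$ of its points. Vanhaelewyn proved that $N_k=\lceil d(k-1)/4\rceil-(k-2)$ in dimension $d\ge9$, when the number of children $\xi$ has a finite moment of order $2\lceil d(k-1)/4\rceil$. We show that finite variance is enough for the upper bound, but not for the lower bound. The formula holds for all $k$ if and only if $\E[\xi^p\log^m(2+\xi)]<\infty$ for all $m$, where $p=d/(2+\gcd(d,4))$. For fixed $k$, it holds for all $d\ge 9$ if and only if all moments of order less than $k$ are finite. When $\xi$ has a power-law tail, we compute $N_k$ by a finite recursion, for all but finitely many tail exponents. This gives the optimal moment exponent for every pair $(k,d)$.

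\medskip
\noindent MSC 2020 \textit{subject classifications.} 60K35, 60J80, 60G55.
\end{abstract}

\section{Introduction}

The random interlacement of Sznitman \cite{Sz} is a Poisson cloud of random walk trajectories in $\Z^d$, whose union is connected. One can ask how many trajectories are needed to join given points. R\'ath and Sapozhnikov \cite{RS} and Procaccia and Tykesson \cite{PT} showed that the answer for two points is $\lceil d/2\rceil$. Lacoin and Tykesson \cite{LT} found the value $\lceil d(k-1)/2\rceil-(k-2)$ for $k$ points, when $d\ge5$.

In the branching interlacement, the walks are indexed by infinite critical trees. The model was constructed by Angel, R\'ath and Zhu for the geometric reproduction law, and by Zhu \cite{Z2} under the following assumptions, which we make throughout. The dimension is $d\ge5$. The reproduction law $\mu$ has mean $1$ and variance $\sigma^2\in(0,\infty)$. The jump law $\theta$ is centered, and its support is finite and generates $\Z^d$. We fix a level $u>0$, and let $\xi$ have law $\mu$.

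A finite family of trajectories is \emph{connected} if its intersection graph is connected. It \emph{connects} $x_1,\dots,x_k$ if in addition it covers these points. Let $N_k$ be the smallest $n$ such that any $k$ points of the interlacement are connected by at most $n$ trajectories. Set
\[
a=d-4,\qquad n(k,d)=\Big\lceil\frac{d(k-1)}4\Big\rceil-(k-2)=1+\Big\lceil\frac{(k-1)a}4\Big\rceil .
\]
Procaccia and Zhang \cite{PZ} proved that $N_2=\lceil d/4\rceil$ for the geometric law. To our knowledge, the most general result so far is the following.

\begin{theorem}[Vanhaelewyn \cite{V}]\label{thm:V}
If $\E[\xi^3]<\infty$, then $N_2=\lceil d/4\rceil$ almost surely. If $d\ge9$, $k\ge3$ and $\mu$ has a finite moment of order $2\lceil d(k-1)/4\rceil$, then $N_k=n(k,d)$ almost surely.
\end{theorem}

In \cite{V}, the upper bound on $N_k$ uses a third moment and the lower bound uses the full assumption. It is natural to ask whether Theorem \ref{thm:V} holds for every law of finite variance. We show that it does for $k=2$, that it does not in general, and we identify what replaces it.

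\subsection{Statement of results}

For $\alpha\ge2$, consider the condition
\begin{equation}\tag{$M_\alpha$}
\E\big[\xi^\alpha\log^m(2+\xi)\big]<\infty\quad\text{for every }m\ge0 .
\end{equation}
Our first theorem characterizes the laws for which the formula holds in a given dimension.

\begin{theorem}\label{thm:allk}
Let $d\ge9$ and
\[
p_d=\frac d{2+\gcd(d,4)} .
\]
\begin{enumerate}
\item[(i)] Almost surely, $N_k\le n(k,d)$ for all $k\ge2$.
\item[(ii)] If $(M_{p_d})$ holds, then almost surely $N_k=n(k,d)$ for all $k\ge2$.
\item[(iii)] If $(M_{p_d})$ fails, there is $k_0$ such that almost surely $N_k<n(k,d)$ for all $k\ge k_0$.
\end{enumerate}
\end{theorem}

The critical exponent is thus $d/3$, $d/4$ or $d/6$, depending on $d$ modulo $4$. Next we fix $k$ and let the dimension vary.

\begin{theorem}\label{thm:alld}
\begin{enumerate}
\item[(i)] For every $d\ge5$, almost surely $N_2=\lceil d/4\rceil$.
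\item[(ii)] Let $k\ge3$ and $d\ge9$. If $\mu$ has a finite moment of order $kd/(d+2k-4)$, which is less than $k$, then almost surely $N_k=n(k,d)$.
\item[(iii)] If $\E[\xi^p]=\infty$ for some $p\in(2,k)$, then for all large $d$, almost surely $N_k<n(k,d)$.
\end{enumerate}
\end{theorem}

Finally we compute $N_k$ for heavy tails. Let $d\ge9$ and $\alpha\ge2$. Put $\lambda(0)=0$, and $\lambda(b)=\alpha(b+2)-4$ for $b>0$. Given $c_1,\dots,c_j\in[0,\infty]$, let
\begin{equation}\label{eq:kappa}
\kappa(b)=\lambda(b)+\sum_{i=1}^j(c_i-b)_+ .
\end{equation}
Call $b=0$ \emph{admissible} if $\kappa(0)\le a$, and call $b>0$ \emph{admissible} if $\kappa(b)<a$. With $\inf\varnothing=\infty$, define
\[
\Phi_\alpha(c_1,\dots,c_j)=\inf\big\{(\kappa(b)-b-4)_+ : b\text{ admissible}\big\}\in[0,a-4]\cup\{\infty\}.
\]

\begin{definition}[Schemes]
A \emph{scheme} is a finite rooted tree with leaves labeled $1,\dots,k$. All other vertices, including the root, are \emph{internal}. Each leaf has value $a$, and the value of an internal vertex is $\Phi_\alpha$ applied to the values of its children. The scheme is \emph{feasible} if its root has a finite value. We let $n_\alpha(k,d)$ be the smallest number of internal vertices of a feasible scheme.
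\end{definition}

The function $\alpha\mapsto n_\alpha(k,d)$ is nondecreasing, integer-valued and at most $n(k,d)$ (see Lemma \ref{lem:comb}). It therefore has finitely many discontinuities.

\begin{theorem}\label{thm:exact}
Let $d\ge9$, $k\ge2$ and $\alpha\ge2$.
\begin{enumerate}
\item[(i)] If $(M_\alpha)$ holds, then almost surely $N_k\ge n_\alpha(k,d)$.
\item[(ii)] If $\P(\xi\ge s)\ge s^{-\alpha'}$ for some $\alpha'<\alpha$ and all large $s$, then almost surely $N_k\le n_\alpha(k,d)$.
\end{enumerate}
In particular, if $\P(\xi\ge s)=s^{-\alpha+o(1)}$, where $\alpha>2$ is not one of these discontinuities, then
\[
N_k=n_\alpha(k,d)\quad\text{almost surely.}
\]
\end{theorem}

It follows that $p(k,d)=\inf\{\alpha\ge2:n_\alpha(k,d)=n(k,d)\}$ is the optimal moment exponent in Theorem \ref{thm:V}. Any moment of larger order suffices, and no moment of order in $[2,p(k,d))$ does. We have no closed form for $n_\alpha(k,d)$, but with $s_\alpha=(d-2-d/\alpha)/4$ we show that
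\begin{equation}\label{eq:explicit}
\min\{n(k,d),\,1+ks_\alpha\}\le n_\alpha(k,d)\le\min\{n(k,d),\,1+k(\lfloor s_\alpha\rfloor+1)\}.
\end{equation}
At the exceptional exponents, and for laws without a tail exponent, Theorem \ref{thm:exact} in general gives only bounds. Theorem \ref{thm:allk} shows that logarithmic corrections can matter there.

\subsection{Sketch of proof}

\subsubsection{Heuristics for the recursion}
Say that a set has \emph{deficit} $c$ if its branching capacity in a ball of radius $R$ is of order $R^{a-c}$. A point has deficit $a$, and a trajectory has deficit $a-4$. A critical tree started at distance $R$ hits a set of deficit $c$ with probability of order $R^{-2-c}$.

For a tail exponent $\alpha$ and $b>0$, the ball contains about $R^{d-\alpha(b+2)}$ vertices with $R^{b+2}$ children. The descendants of such a vertex hit a set of deficit $c$ with probability about $R^{-(c-b)_+}$. Hence about $R^{a-\kappa(b)}$ of these vertices are linked to $j$ sets of deficits $c_1,\dots,c_j$. Each contributes a capacity $R^{b+4}$, so together they form a set of deficit $(\kappa(b)-b-4)_+$. The choice $b=0$ corresponds to trajectories using no large vertex.

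For example, when $d=9$ a trajectory has deficit $1$. If $\E[\xi^3]=\infty$, there are infinitely many vertices with $R^3$ children at distance $R$. Then any $k$ trajectories are all met by a single one, and $N_k\le k+1$, whereas $n(k,9)\sim5k/4$.

\subsubsection{Strategy for the two bounds}
For the upper bounds we grow sets of increasing capacity, following R\'ath and Sapozhnikov \cite{RS}, as do \cite{LT,V}. A second moment estimate, which counts vertices whose subtree has a prescribed property, covers both ordinary and large vertices and needs only finite variance. When $\kappa(0)=a$, every dyadic scale contributes, and the capacity gains a logarithm. These gains accumulate as $k$ grows, which explains the logarithms in $(M_{p_d})$.

For the lower bounds we encode a connection by a tree and reduce it by products and convolutions, as in \cite{LT} and in the cut and merge operations of \cite{V}. Under our assumptions the expected number of connections can be infinite, so we truncate twice. At each branch point, the probability of each branch is capped at $1$. We also discard the configurations which with high probability occur nowhere in $\Z^d$.

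\subsection{Structure of the article}
Section \ref{sec:def} recalls the model. Section \ref{sec:upper} proves all the upper bounds on $N_k$. Section \ref{sec:lower} proves Theorem \ref{thm:exact}(i), then studies $n_\alpha(k,d)$ and deduces the remaining statements.

\section{Definitions, notations and known results}\label{sec:def}

\subsection{Notations and two useful results}
We write $\B(x,R)$ for the Euclidean ball in $\Z^d$, $\B(R)=\B(0,R)$ and $[j]=\{1,\dots,j\}$. The symbols $\lesssim,\gtrsim,\asymp$ hide constants that do not depend on the scales or on the points of $\Z^d$ involved. A \emph{dyadic} number is an element of $\{2,4,8,\dots\}$.

Let $f_{s,t}(x)=(2+\|x\|)^{-s}\log^t(2+\|x\|)$ and $0<s'<d$. We use the standard bounds
\begin{equation}\label{eq:conv}
f_{s,t}*f_{s',0}\lesssim
\begin{cases}f_{s+s'-d,\,t}&\text{if }d-s'<s<d,\ t\in\mathbb R,\\ f_{s',\,t+1}&\text{if }s=d,\ t\ge0.\end{cases}
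\end{equation}
They follow by summing separately over $\B(\|x\|/2)$, $\B(x,\|x\|/2)$ and the remaining points.

\begin{lemma}\label{lem:series}
Let $t_n\ge0$ with $\sum t_n=\infty$, and let $F_n$ be events with $\P(F_n)\ge1-\eta$ for large $n$. Then $\sum t_n\mathbf 1_{F_n}=\infty$ with probability at least $1-\eta$.
\end{lemma}
\begin{proof}
Otherwise the series is bounded on an event $F$ with $\P(F)>\eta$. Its integral over $F$ is $\sum t_n\P(F_n\cap F)$, which is infinite.
\end{proof}

\subsection{Tree-indexed random walks}
Let $g=\sum_{n\ge0}\theta^{*n}$ and $G(x)=(1+\|x\|)^{-a}$. We have $g(x)\asymp(1+\|x\|)^{2-d}$ and $\sup_x\theta^{*n}(x)\lesssim n^{-d/2}$, see \cite{LL}. In particular, for $R\ge1$,
\begin{equation}\label{eq:sums}
\sum_y g(x-y)g(x'-y)\lesssim G(x-x'),\qquad \sum_{y\in\B(R)}g(x-y)\lesssim R^2,\qquad \sum_{y\in\B(R)}G(x-y)\lesssim R^4 .
\end{equation}
The energy of a measure $\pi$ is $\cE(\pi)=\sum_{x,y}\pi(x)\pi(y)G(x-y)$. For a finite set $A$, let $\Cp(A)$ be the maximum of $1/\cE(\pi)$ over probability measures on $A$, with $\Cp(\varnothing)=0$. This quantity was compared with Zhu's branching capacity \cite{Z1} by Asselah, Schapira and Sousi \cite{ASS}. We prove directly the hitting estimate that we need.

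For a vertex $v$ of a tree $w$ embedded in $\Z^d$, we denote by $X_v$ its position, by $\xi_v$ its number of children, and by $w^v$ the embedded tree of its descendants. A vertex counts as its own ancestor and descendant. Every vertex carries an independent uniform \emph{mark} in $[0,1]$, used only for thinning. We write $\mathbf M[f]$ for the integral of $f$ against a measure $\mathbf M$.

Let $\bP_x$ be the law of the $\theta$-walk indexed by a $\mu$-Galton--Watson tree whose root $o$ is at $x$. By criticality, for $f\ge0$,
\begin{equation}\label{eq:mto}
\bP_x\Big[\sum_vf(w^v)\Big]=\sum_zg(z-x)\,\bP_z[f].
\end{equation}
The size of generation $n$ has second moment $1+n\sigma^2$, and it is positive with probability $O(1/n)$, see \cite[Chapter I]{AN}.

Let $\bQ_z$ be the law of the walk indexed by the infinite invariant tree, with root $o=o_0$ at $z$. We orient this tree from its end, so that the root has ancestors $o_1,o_2,\dots$, which together with $o_0$ form the \emph{spine}. The tree $w^o$ has law $\bP_z$. Independently, the increments $X_{o_{n-1}}-X_{o_n}$ are i.i.d.\ with law $\theta$, and the $\xi_{o_n}$, $n\ge1$, are i.i.d.\ with the size-biased law $(i\mu(i))_i$. The rank of $o_{n-1}$ among the children of $o_n$ is uniform. Each other child of $o_n$ makes an independent $\theta$-jump from $X_{o_n}$ and starts an independent critical branching random walk.

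\subsection{Branching interlacements}
We recall the construction of \cite[Section 2]{Z2}. Depth-first search from infinity labels the vertices by $\Z$, and $\sum_z\bQ_z$ is invariant under moving the root to the next vertex. A \emph{trajectory} is an embedded tree with its root forgotten. There is a measure $\nu$ on trajectories whose restriction to those hitting a finite set $K$ is the image of
\[
\sum_{z\in K}\bQ_z(\,\cdot\,;\ \text{no vertex with a negative label is in }K).
\]
The interlacement at level $u$ is the Poisson process with intensity $u\nu$. It is the superposition of $n$ independent interlacements at level $u/n$. By \cite{Z1}, $\nu(w\text{ hits }\B(R))\asymp R^a$.

Take $K=\{z\}$, sum over the labels of the visits to $z$, and use the invariance. Summing then over $z$ gives, for any function $f\ge0$ of a rooted trajectory,
\begin{equation}\label{eq:palm}
\nu\Big[\sum_{v\in w}f(w,v)\Big]=\sum_z\bQ_z[f].
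\end{equation}

The following reductions are standard. The second is the closing argument of \cite{RS,LT,V}. We write $L=\min_{i\ne i'}\|x_i-x_{i'}\|$.

\begin{lemma}\label{lem:red}
\begin{enumerate}
\item[(i)] Suppose that for all $z_1,\dots,z_k$, independent trajectories $w_i\sim\bQ_{z_i}$ can almost surely be completed to a connected family of size at most $n$, using an independent interlacement at level $u$. Then $N_k\le n$ almost surely.
\item[(ii)] Suppose that the probability that $x_1,\dots,x_k$ are connected by at most $n$ trajectories tends to $0$ as $L\to\infty$. Then $N_k>n$ almost surely.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{eq:palm}, $\nu\le\sum_z\bQ_z$ on events that do not involve the root. By the Mecke formula \cite[Chapter 4]{LP}, the expected number of $k$-tuples of distinct trajectories lying in no connected family of size at most $n$ is therefore zero.

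(ii) Take $k$ balls of radius $R$ and let their mutual distances tend to infinity. A union bound over one point in each ball gives $\P(N_k\le n)\le k\exp(-u\nu(w\text{ hits }\B(R)))$. Now let $R\to\infty$.
\end{proof}

For an interlacement $\omega$, we denote by $\Gamma(\omega;A_1,\dots,A_j)$ the union of the ranges of the trajectories of $\omega$ that hit all the sets $A_1,\dots,A_j$.

\section{Proof of the upper bounds}\label{sec:upper}

\subsection{Hitting several sets}
Let $Q\subset\Z^d$ be finite. For $z\in Q$, let $E_z$ be an event for a tree rooted at $z$. For $i\ge1$, let $E_{z,i}$ be an event that depends neither on the jump nor on the subtree of the $i$th child of the root, and such that $E_z\cap\{\xi_o\ge i\}\subset E_{z,i}\subset\{\xi_o\ge i\}$. Put
\[
\phi(z)=\bP_z(E_z),\qquad\psi(z)=\sum_{i\ge1}\bP_z(E_{z,i}),\qquad\Lambda=\sum_{z\in Q}\phi(z).
\]
Call $v$ \emph{successful} if $X_v\in Q$ and $w^v\in E_{X_v}$, and let $Z$ be the number of successful vertices.

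\begin{lemma}\label{lem:second}
Suppose that
\begin{equation}\label{eq:K}
\sum_{z\in Q}\big(\phi(z)G(z'-z)+\psi(z)g(z'-z)\big)\le K\qquad\text{for all }z'\in Q.
\end{equation}
Then $\nu[Z]=\Lambda$, $\nu[Z^2]\lesssim\Lambda$ and $\nu(Z>0)\gtrsim\Lambda$. If $x\neq0$ and $Q\subset\B(\|x\|/2)$, then $\bP_x(Z>0)\gtrsim\|x\|^{2-d}\Lambda$. The constants depend only on $K,d,\mu,\theta$.
\end{lemma}
\begin{proof}
Let $m\equiv1$ under $\nu$, and $m=g(\cdot-x)$ under $\bP_x$. By \eqref{eq:mto} and \eqref{eq:palm}, the first moment of $Z$ is $\sum_z m(z)\phi(z)$. Two successful vertices are equal, or one descends from the $i$th child of the other, or they descend from distinct children of a third vertex. In the second case we replace $E_z$ by $E_{z,i}$. Since $\theta*g\le g$ and $\E[\xi(\xi-1)]=\sigma^2$, the second moment is at most
\[
\sum_zm(z)\phi(z)+2\sum_{z,z'}m(z)\psi(z)g(z'-z)\phi(z')+\sigma^2\sum_{z,z'}\phi(z)\phi(z')\sum_{y\in\Z^d}m(y)g(z-y)g(z'-y).
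\]
Under $\nu$ this is $O(\Lambda)$, by \eqref{eq:sums} and \eqref{eq:K}.

Under $\bP_x$ we have $m\asymp\|x\|^{2-d}$ on $Q$. In the innermost sum, the points $y\notin\B(x,\|x\|/4)$ contribute $O(\|x\|^{2-d}G(z-z'))$. The other points contribute $O(\|x\|^{6-2d})$, which is at most of the same order. So the second moment is $O(\|x\|^{2-d}\Lambda)$. We conclude by the Cauchy--Schwarz inequality.
\end{proof}

We will check \eqref{eq:K} as follows. Suppose that $Q$ is a finite union of annuli $\{Cr\le\|z\|<2Cr\}$, with $C$ fixed, and that on the annulus of index $r$,
\begin{equation}\label{eq:Kcheck}
\phi\le\delta_rr^{-4},\qquad\psi\le\delta_rr^{-2}.
\end{equation}
Then \eqref{eq:K} holds with $K\lesssim\sum_r\delta_r$, by \eqref{eq:sums}.

Given sets $A_1,\dots,A_j$ and $I\subset[j]$, let $H_I(z)=\sum_y\theta(y)\bP_{z+y}(w\text{ hits }A_i\text{ for all }i\in I)$. Given $M\ge1$, let
\[
Q_R=\{z:8^jMR\le\|z\|<2\cdot8^jMR\}.
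\]

\begin{lemma}\label{lem:hit}
Fix $j$ and $M$, let $R$ be large, and suppose that
\begin{equation}\label{eq:good}
\Cp(A_i\cap\B(MR))\ge q_iR^a/M\qquad\text{for all }i\in[j],
\end{equation}
where $0<q_i\le1$. Write $q_I=\prod_{i\in I}q_i$.
\begin{enumerate}
\item[(i)] For all $I\subset[j]$ and $z\in Q_R$, we have $H_I(z)\gtrsim q_IR^{-2}$.
\item[(ii)] If $[j]=I_1\sqcup I_2$, where a part may be empty, there are events $E_z$, $z\in Q_R$, on which the tree hits all the $A_i$, with $\phi\asymp q_{[j]}R^{-4}$ and $\psi\lesssim(q_{I_1}+q_{I_2})R^{-2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first describe the events. Fix $m_0\ge2$ with $\mu(m_0)>0$. Let $I_1,I_2$ be disjoint, with $H_{I_s}(z)\ge\varepsilon q_{I_s}R^{-2}$ for $s=1,2$. Let $E_z$ be the event that $\xi_o=m_0$ and that, for $s=1,2$, the subtree of the $s$th child hits all the $A_i$, $i\in I_s$, and the mark of this child is at most $\varepsilon q_{I_s}R^{-2}/H_{I_s}(z)$. For $i\le m_0$, obtain $E_{z,i}$ by dropping the conditions on the $i$th child, if there are any. Then
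\begin{equation}\label{eq:pair}
\phi(z)=\mu(m_0)\varepsilon^2q_{I_1}q_{I_2}R^{-4},\qquad\psi(z)\lesssim(q_{I_1}+q_{I_2})R^{-2}.
\end{equation}
Thus (ii) follows from (i). Since $H_\varnothing=1$, it is enough to prove by induction on $|I|\ge1$ that
\[
H_I(z)\gtrsim q_IR^a\|z\|^{2-d}\qquad\text{when }\|z\|\ge8^{|I|}MR .
\]

For $I=\{i\}$, let $\pi$ be a probability measure of minimal energy on $A_i\cap\B(MR)$. Let $Q$ be the part of its support where $G*\pi\le2\cE(\pi)$. Markov's inequality gives $\pi(Q)\ge1/2$. On $Q$, put $\phi=\pi/(2\cE(\pi))\le1$, let $E_z$ be the event that the mark of the root is at most $\phi(z)$, and let $E_{z,l}=E_z\cap\{\xi_o\ge l\}$. Then $\psi=\phi$, so \eqref{eq:K} holds with $K\lesssim1$. As $\Lambda\gtrsim q_iR^a$ and $\theta$ has finite range, Lemma \ref{lem:second} gives the claim.

For $|I|\ge2$, split $I$ into two nonempty parts. By induction, the events of \eqref{eq:pair} are available on $Q=\{8^{|I|-1}MR\le\|z\|<2\cdot8^{|I|-1}MR\}$. They satisfy \eqref{eq:Kcheck} with $\delta_R\lesssim1$, and $\Lambda\asymp q_IR^a$. Lemma \ref{lem:second} applies again.
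\end{proof}

\subsection{Patches and thick sets}
Let $e(R)=R^{-4}\sum_{y\in\B(2R)}G(y)^2$. Then $e(R)\asymp R^{-4}$ if $d\ge9$, and $e(R)\lesssim R^{-a}\log R$ if $d\le8$.

\begin{lemma}\label{lem:patch}
For large $R$, there is a translation invariant event $F$ with $\bP_x(F)\gtrsim R^{-2}$, on which one can define a probability measure $\pi$ on $\Rg(w)\cap\B(x,R)$ such that
\begin{equation}\label{eq:patch}
\cE(\pi)\lesssim e(R),\qquad\sup_y\bP_x[\pi(y)\mid F]\lesssim R^{-d}.
\end{equation}
\end{lemma}
We call $\pi$ the \emph{patch} of the tree at scale $R$.
\begin{proof}
Let $V$ be the set of vertices with generation in $[R^2,2R^2]$ and position in $\B(x,R)$. The central limit theorem gives $\bP_x[|V|]\gtrsim R^2$. Minkowski's inequality over the generations gives $\bP_x[|V|^2]\lesssim R^6$. Moreover $\bP_x(V\ne\varnothing)\lesssim R^{-2}$. For small $\varepsilon$ we thus have $\bP_x[|V|;|V|\ge\varepsilon R^4]\gtrsim R^2$, and so $\bP_x(|V|\ge\varepsilon R^4)\gtrsim R^{-2}$ by Cauchy--Schwarz.

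Let $W=\sum_{v,v'\in V}G(X_v-X_{v'})$. The most recent common ancestor of $v$ and $v'$ has generation at most $2R^2$, and $X_v-X_{v'}\in\B(2R)$. Summing over this ancestor and using \eqref{eq:sums}, we get $\bP_x[W]\lesssim R^2\sum_{y\in\B(2R)}G(y)^2=R^6e(R)$. By Markov's inequality, for large $C$ the event
\[
F=\{|V|\ge\varepsilon R^4,\ W\le CR^8e(R)\}
\]
has probability at least of order $R^{-2}$. On $F$, set $\pi=|V|^{-1}\sum_{v\in V}\delta_{X_v}$. Then $\cE(\pi)=W/|V|^2\lesssim e(R)$, and
\[
\bP_x[\pi(y);F]\lesssim R^{-4}\sum_{R^2\le n\le2R^2}\theta^{*n}(y-x)\lesssim R^{-2-d}.\qedhere
\]
\end{proof}

\begin{definition}[Thick sets]
Let $q$ be a function with $0<q(R)\le1$ for large $R$. A random set $A$ is \emph{$q$-thick} if
\[
\lim_{M\to\infty}\liminf_{R\to\infty}\P\big(\Cp(A\cap\B(MR))\ge q(R)R^a/M\big)=1 .
\]
When $q(R)=R^{-c}\log^tR$, with $c,t\ge0$ and $t=0$ if $c=0$, we say that $A$ is \emph{$(c,t)$-thick}.
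\end{definition}

A thick set is almost surely nonempty.

\begin{lemma}\label{lem:spine}
Let $w$ have law $\bQ_z$.
\begin{enumerate}
\item[(i)] For every $\eta>0$ there is $T$ such that, for large $R$, the following holds. On an event of probability at least $1-\eta$, one can define a probability measure on $\Rg(w)\cap\B(z,2TR)$ that satisfies \eqref{eq:patch} conditionally on this event. The event and the measure are independent of $w^o$. In particular, $\Rg(w)$ is $(a-4,0)$-thick if $d\ge9$, and $(1/\log)$-thick if $d\le8$.
\item[(ii)] If $A$ is independent of $w$ and $q$-thick, with $\sum_{r\text{ dyadic}}q(r)=\infty$, then $w$ hits $A$ almost surely.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $o_n$, $n\ge1$, has a child off the spine with probability $1-\mu(1)>0$. Call the subtree of the first such child the \emph{bush} of $o_n$. Given the positions of the spine, the bushes are independent.

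(i) Except with probability $e^{-\varepsilon T}$, for some $\varepsilon>0$, one of the bushes of index at most $TR^2$ has a patch. Take the first such patch. By Kolmogorov's maximal inequality, the spine stays in $\B(z,TR)$ during these steps, except with probability $O(1/T)$.

(ii) Fix $M$, and call a dyadic $r$ good if $\Cp(A\cap\B(Mr))\ge q(r)r^a/M$. By Lemma \ref{lem:series}, $\sum_{r\text{ good}}q(r)=\infty$ with probability tending to $1$ as $M\to\infty$. Condition on such a set $A$. By Lemma \ref{lem:hit} with $j=1$, we have $H_{\{1\}}\gtrsim q(r)r^{-2}$ on $Q_r$ for large good $r$.

The spine is an unbounded walk with bounded centered steps. For large $r$ it comes within a bounded distance of the middle sphere of $Q_r$. It then stays in $Q_r$ for $\varepsilon r^2$ steps with probability $1-O(\varepsilon)$. The annuli $Q_r$ are disjoint and $\varepsilon$ is arbitrary, so Lemma \ref{lem:series} gives $\sum_nH_{\{1\}}(X_{o_n})=\infty$ almost surely. By the Borel--Cantelli lemma, some bush hits $A$.
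\end{proof}

\subsection{Construction of thick sets}

\begin{proposition}\label{prop:thick}
Let $d\ge9$. For $i\in[j]$, let $A_i$ be $(c_i,t_i)$-thick with $c_i\le a-4$. Let $\omega$ be an interlacement at any positive level, independent of $(A_1,\dots,A_j)$. Put $A=\Gamma(\omega;A_1,\dots,A_j)$ and $\Sigma=\sum_ic_i$.
\begin{enumerate}
\item[(i)] If $\Sigma\le4$, then $A$ is $(0,0)$-thick. If $4<\Sigma\le a$, then $A$ is $(\Sigma-4,t)$-thick, where $t=\sum_it_i+\mathbf 1_{\{\Sigma=a\}}$.
\item[(ii)] Assume the tail bound of Theorem \ref{thm:exact}(ii). If $b>0$ and $\kappa(b)\le a$, then $A$ is $((\kappa(b)-b-4)_+,0)$-thick.
\item[(iii)] If $(c_i,t_i)=(c,t)$ for all $i$, with $c>0$, and $\E[(\xi\log^t(2+\xi))^{d/(2+c)}]=\infty$, then $A\ne\varnothing$ almost surely.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $q_i(r)=r^{-c_i}\log^{t_i}r$, and call a scale $r$ \emph{good} if \eqref{eq:good} holds at this scale. Fix $\eta>0$, and choose $M$ so that every large scale is good with probability at least $1-\eta$. We condition on the $A_i$. Constants may depend on $M$.

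\medskip\noindent\textit{Step 1: the events for (i).}
Set $b=0$. If $\Sigma<a$, assume that $R$ is good, and take the events of Lemma \ref{lem:hit}(ii) on $Q=Q_R$. They satisfy \eqref{eq:Kcheck} with $\delta_R\lesssim1$.

If $\Sigma=a$, assume that at least half of the dyadic $r\in[\sqrt R,R]$ are good. This has probability at least $1-2\eta$. Let $Q$ be the union of the corresponding $Q_r$. On each of them take the events of Lemma \ref{lem:hit}(ii), with $I_1=\{i\}$ for an index such that $c_i>0$. Since $c_i<\Sigma$, both $q_{I_1}(r)$ and $q_{I_2}(r)$ decay polynomially. So \eqref{eq:Kcheck} holds with $\sum_r\delta_r\lesssim1$.

In both cases $K\lesssim1$ and $\Lambda\asymp R^{a-\Sigma}\log^tR\to\infty$, with $t$ as in (i).

\medskip\noindent\textit{Step 2: the events for (ii).}
For $z\in Q_r$ with $r$ good, and $D\ge r^2$, form $j+1$ disjoint groups of $\lfloor D/(j+1)\rfloor$ children among the first children of the root. Let $E_z$ be the event that $\xi_o\ge D$ and that, for each $i\in[j]$, the subtree of some child of group $i$ hits $A_i$. Take $E_{z,l}=\{\xi_o\ge\max(D,l)\}$. By Lemma \ref{lem:hit}(i) and finite variance,
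\begin{equation}\label{eq:hub}
\P(\xi\ge D)\prod_{i=1}^j\min\{1,Dq_i(r)r^{-2}\}\lesssim\phi(z)\lesssim D^{-2},\qquad\psi(z)=\E[\xi;\xi\ge D]\lesssim D^{-1}.
\end{equation}
So \eqref{eq:Kcheck} holds with $\delta_r\lesssim r^2/D$. For (ii), assume that $R$ is good, and take $Q=Q_R$ and $D=R^{b+2}$. Then $K\lesssim1$ and $\Lambda\gtrsim R^{a-\kappa(b)+(\alpha-\alpha')(b+2)}\to\infty$.

\medskip\noindent\textit{Step 3: capacity.}
We claim that in both settings, under $\bQ_z$ and given $w^o\in E_z$, with probability at least $1/2$ one can define a probability measure $\pi_o$ on $\Rg(w)\cap\B(CR)$, in such a way that (setting $\pi_o=0$ otherwise)
\begin{equation}\label{eq:pio}
\bQ_z[\cE(\pi_o)\mid E_z]\lesssim R^{-4-b}+R^{-a},\qquad\sup_y\bQ_z[\pi_o(y)\mid E_z]\lesssim R^{-d}.
\end{equation}
In Step 1 this is Lemma \ref{lem:spine}(i). In Step 2, the number of children of group $j+1$ whose subtree has a patch is binomial, with mean at least of order $R^b$. When it exceeds half its mean, let $\pi_o$ be the average of these patches. Given which children have one, the patches are independent. By \eqref{eq:patch} and \eqref{eq:sums}, two of them have expected mutual energy $O(R^{4-d})$. This proves \eqref{eq:pio}.

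By rerooting, this defines $\pi_v$ for every successful vertex $v$ of a trajectory. Let $Z'\le Z$ count those with $\pi_v\ne0$. By \eqref{eq:palm} and Lemma \ref{lem:second}, $\nu[Z']\ge\Lambda/2$ and $\nu[Z'^2]\lesssim\Lambda$. Hence $\nu(Z'>0)\gtrsim\Lambda$.

In each trajectory of $\omega$ with $Z'>0$, choose the first such vertex, and let $\Pi$ be the sum of the corresponding measures. It is supported on $A\cap\B(CR)$, and its total mass is a Poisson variable with mean at least of order $\Lambda$. The Mecke formula, \eqref{eq:palm} and \eqref{eq:pio} give
\[
\E[\cE(\Pi)]\lesssim\Lambda(R^{-4-b}+R^{-a})+\Lambda^2R^{-2d}\sum_{x,y\in\B(CR)}G(x-y)\lesssim\Lambda R^{-4-b}+\Lambda^2R^{-a}.
\]
Since $\Lambda\to\infty$, Markov's inequality shows that with conditional probability at least $1-\eta-o(1)$,
\[
\Cp(A\cap\B(CR))\gtrsim\eta\min\{\Lambda R^{4+b},R^a\}.
\]
As $\eta$ is arbitrary, the lower bounds on $\Lambda$ prove (i) and (ii).

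\medskip\noindent\textit{Step 4: proof of (iii).}
Use the events of Step 2 with $D=D_r=r^{2+c}/\log^tr$, on any finite union of annuli $Q_r$ with $r$ large, dyadic and good. Since $\sum_rr^2/D_r<\infty$, the constant $K$ is bounded uniformly. Lemma \ref{lem:second} and \eqref{eq:hub} give
\[
\nu(w\text{ hits all the }A_i)\gtrsim\sum_{r\text{ large, dyadic, good}}r^d\,\P(\xi\ge D_r).
\]
For large $s$, the sum of $r^d$ over the dyadic $r$ with $D_r\le s$ is of order $(s\log^ts)^{d/(2+c)}$. Hence the series over all dyadic $r$ diverges. By Lemma \ref{lem:series}, the left-hand side is infinite with probability at least $1-\eta$, and then $A\ne\varnothing$ almost surely.
\end{proof}

\subsection{Connecting $k$ trajectories}\label{sec:greedy}
Let $w_1,w_2,\dots$ be independent, with $w_i\sim\bQ_{z_i}$. A set is \emph{built on} some of the $w_i$ \emph{at cost} $n$ if each of its points is covered by a connected family of at most $n$ trajectories that contains these $w_i$. Thus $\Rg(w_i)$ is built on $w_i$ at cost $1$.

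To \emph{combine} sets $A_1,\dots,A_j$ means to replace them by $\Gamma(\omega;A_1,\dots,A_j)$, where $\omega$ is a fresh independent part of the interlacement. The result is built on all the $w_i$ involved, and its cost is one plus the sum of the costs. By Lemma \ref{lem:red}(i), to prove $N_k\le n$ it suffices to build an almost surely nonempty set on $w_1,\dots,w_k$ at cost $n$.

\begin{proof}[Proof of Theorem \ref{thm:allk}(i)]
We maintain a list of $(c_i,t_i)$-thick sets, initially empty, and write $\Sigma=\sum c_i$. In round $\ell$ we add $\Rg(w_\ell)$, which is $(a-4,0)$-thick. Then, as long as $\Sigma>4$, we combine the whole list into one set. We always have $\Sigma\le a$, so each combination lowers $\Sigma$ by $4$, by Proposition \ref{prop:thick}(i). After round $\ell$,
\begin{equation}\label{eq:greedy}
\Sigma\in\{1,2,3,4\},\qquad\text{total cost}=(\ell a-\Sigma)/4=\lceil\ell a/4\rceil-1 .
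\end{equation}
After round $k-1$, add $\Rg(w_k)$ and combine once. This gives a thick set at cost $\lceil(k-1)a/4\rceil+1=n(k,d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:allk}(iii)]
Let $\gamma=\gcd(d,4)$, and let $m$ be such that $\E[\xi^{p_d}\log^m(2+\xi)]=\infty$. In the procedure above, $\sum t_i$ never decreases. If $4$ divides $\ell$, then $\Sigma=4$ after round $\ell$. The first combination of the next round then has $\Sigma=a$, and it raises $\sum t_i$ by one.

Choose $\ell\ge2$ with $\ell a\equiv\gamma\pmod4$, so large that $\sum t_i\ge m$ after round $\ell$. Once $\Rg(w_\ell)$ is added we have $\Sigma\ge a-3>\gamma$, so this round contains a combination. It therefore ends with a single $(\gamma,t)$-thick set, with $t\ge m$ and cost $(\ell a-\gamma)/4$.

Build $d$ such sets on disjoint groups of trajectories, put $k_0=d\ell$, and combine them. By Proposition \ref{prop:thick}(iii) the result is nonempty. Its cost is $1+(k_0a-d\gamma)/4\le(k_0-1)a/4$. For $k>k_0$, also connect $w_{k_0},\dots,w_k$ as in the previous proof. The two families share $w_{k_0}$, so their union has size at most
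\[
\frac{(k_0-1)a}4+\Big\lceil\frac{(k-k_0)a}4\Big\rceil<1+\frac{(k-1)a}4\le n(k,d).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alld}(iii)]
Let $c$ be the largest integer with $c\le d/p-2$ and $c\equiv d\pmod4$. Since $2<p<k$, for large $d$ we have $0<c\le a-4$ and $kc>a$. Applying Proposition \ref{prop:thick}(i) repeatedly with $j=1$, we build on each $w_i$ a $(c,0)$-thick set at cost $(a-c)/4$. As $d/(2+c)\ge p$, the combination of these $k$ sets is nonempty by Proposition \ref{prop:thick}(iii). Its cost is $1+k(a-c)/4<1+(k-1)a/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}(ii)]
Take a feasible scheme, and let $c_v$ be the value of $v$. For each internal vertex $v$, we build by induction a $(c_v,0)$-thick set on the $w_i$ indexed by the leaves below $v$. Its cost will be the number of internal vertices in the subtree of $v$.

Suppose first that $v$ has the leaf $i$ as a child. Then $\kappa(b)\ge\lambda(b)+(a-b)_+\ge a$, so only $b=0$ can be admissible. Hence the other children of $v$ have value $0$, and $c_v=a-4$. By Lemma \ref{lem:spine}(ii), $w_i$ almost surely hits the sets built for these children. We can thus take $\Rg(w_i)$.

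Otherwise, combine the sets built for the children of $v$. Let $b$ be a limit point of a minimizing sequence in the definition of $\Phi_\alpha$. Since $\kappa$ is lower semicontinuous, $\kappa(b)\le a$ and $(\kappa(b)-b-4)_+\le c_v$. Apply Proposition \ref{prop:thick}(i) if $b=0$, and Proposition \ref{prop:thick}(ii) if $b>0$.

The set built for the root is thick, hence nonempty.
\end{proof}

\section{Proof of the lower bounds}\label{sec:lower}

\subsection{Thin sets}
In this subsection and the next, $d\ge9$ and $(M_\alpha)$ holds. All objects may depend on $x_1,\dots,x_k$, and all constants are uniform in these points. For a nonempty $Y\subset\{x_1,\dots,x_k\}$, let $\rho_Y(z)=2+\min_{x\in Y}\|z-x\|$. For $\rho=\rho_Y$, write
\begin{align*}
f\preceq\rho^{-s}&\quad\text{if } f\le C\rho^{-s}\log^C\rho\text{ for some }C,\\
f\ll\rho^{-s}&\quad\text{if } f\le C_m\rho^{-s}\log^{-m}\rho\text{ for every }m.
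\end{align*}
For $s>0$ we have $\rho_Y^{-s}\log^t\rho_Y\asymp\sum_{x\in Y}f_{s,t}(\cdot-x)$. Hence both bounds persist when $Y$ is enlarged, and \eqref{eq:conv} gives
\begin{equation}\label{eq:smooth}
\begin{aligned}
f\preceq\rho^{-s},\ 2<s\le d\quad&\Longrightarrow\quad g*f\preceq\rho^{2-s},\\
f\ll\rho^{-s},\ 2<s<d\quad&\Longrightarrow\quad g*f\ll\rho^{2-s}.
\end{aligned}
\end{equation}
The same holds with $g(-\,\cdot)$ in place of $g$.

\begin{definition}[Thin sets]
A random set $A$ is \emph{$c$-thin around $Y$} if $\P(y\in A)\preceq\rho_Y(y)^{-4-c}$.
\end{definition}

For instance, $\{x_i\}$ is $a$-thin around $\{x_i\}$. The counterpart of Proposition \ref{prop:thick} is the following.

\begin{proposition}\label{prop:thin}
Let $Y_1,\dots,Y_j$ be disjoint, with union $Y$. Let $A_1,\dots,A_j$ be independent, where $A_i$ is $c_i$-thin around $Y_i$ and $0<c_i\le a$. Let $\omega$ be an independent interlacement, $A=\Gamma(\omega;A_1,\dots,A_j)$ and $c=\Phi_\alpha(c_1,\dots,c_j)$.
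\begin{enumerate}
\item[(i)] If $c=\infty$, then $\P(A\ne\varnothing)\to0$ as $L\to\infty$.
\item[(ii)] If $0<c<\infty$, there is a set $A'$, determined by $\omega$ and the $A_i$, which is $c$-thin around $Y$ and satisfies $\P(A\ne A')\to0$ as $L\to\infty$.
\end{enumerate}
\end{proposition}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{thm:exact}(i)]
Say that a scheme is \emph{present} if its internal vertices can be assigned distinct trajectories, so that adjacent ones intersect and the parent of the leaf $i$ visits $x_i$. Suppose that $x_1,\dots,x_k$ are connected by fewer than $n_\alpha(k,d)$ trajectories. Take a rooted spanning tree of their intersection graph, attach the leaf $i$ to a trajectory visiting $x_i$, and repeatedly delete childless trajectories. We obtain a scheme that is present and not feasible. There are finitely many possible outcomes. By Lemma \ref{lem:red}(ii), it is enough to show that a given infeasible scheme is present with probability tending to $0$ as $L\to\infty$.

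We use random coloring, as in \cite{AYZ}. Let $n$ be the number of internal vertices, and color each trajectory independently with a uniform internal vertex. The color classes $\omega_v$ are independent interlacements. Put $A_v=\{x_i\}$ if $v$ is the leaf $i$, and $A_v=\Gamma(\omega_v;A_{v_1},\dots,A_{v_j})$ if $v$ has children $v_1,\dots,v_j$. Any given assignment receives the matching colors with probability $n^{-n}$, so
\[
\P(\text{the scheme is present})\le n^n\,\P(A_{\mathrm{root}}\ne\varnothing).
\]

Let $c_v$ be the value of $v$. We prove two claims by induction. If $c_v=\infty$, then $\P(A_v\ne\varnothing)\to0$. If $0<c_v<\infty$, then $\P(A_v\not\subset A'_v)\to0$ for some set $A_v'$ that depends only on the color classes of the subtree of $v$, and is $c_v$-thin around the points indexed by its leaves.

This is clear for leaves, and for vertices with a child of value $\infty$. In the other cases with $c_v>0$, discard the children of value $0$. This does not change $c_v$, it can only enlarge $A_v$, and it leaves at least one child. The sets $A'_{v_i}$ of the remaining children are independent, and Proposition \ref{prop:thin} applies to them. Since the root has value $\infty$, the theorem follows.
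\end{proof}

\subsection{Proof of Proposition \ref{prop:thin}}
Write $\rho=\rho_Y$ and $\zeta=\xi+1$. For a nonempty $I\subset[j]$, let $\kappa_I(b)=\lambda(b)+\sum_{i\in I}(c_i-b)_+$, so that $\kappa=\kappa_{[j]}$. Since $\alpha\ge2$, we have $\lambda(b)\ge2b$. The first lemma says that several large vertices in one trajectory do no better than the largest of them.

\begin{lemma}\label{lem:max}
Let $I=I_1\sqcup\dots\sqcup I_r$, let $b,b_1,\dots,b_r\ge0$, and let $b^*$ be the largest of these numbers. Then
\[
\lambda(b)+\sum_{s=1}^r\big(\kappa_{I_s}(b_s)-b\big)_+\ge\kappa_I(b^*).
\]
\end{lemma}
\begin{proof}
For every $s$ we have $(\kappa_{I_s}(b_s)-b^*)_+\ge\sum_{i\in I_s}(c_i-b^*)_+$. Indeed, if $c_i>b^*$ for some $i\in I_s$, then
\[
\kappa_{I_s}(b_s)\ge\lambda(b_s)+b^*-b_s+\sum_{i\in I_s}(c_i-b^*)_+,
\]
and $\lambda(b_s)\ge b_s$. This proves the lemma when $b^*=b$. If instead $b^*=b_1$, say, use the same bound for $s\ge2$, together with $\lambda(b)+(\kappa_{I_1}(b_1)-b)_+\ge\kappa_{I_1}(b^*)$.
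\end{proof}

\begin{lemma}\label{lem:vertex}
Let $r\ge2$ and $\iota\in\{0,1\}$. For $s\in[r]$, let $0\le h_s\preceq\rho^{-2-\tau_s}$ with $\tau_s\ge0$. Put
\[
\Theta(z)=\zeta^\iota\prod_{s=1}^r\min\{1,\zeta h_s(z)\},\qquad f(b)=\lambda(b)-\iota b+\sum_{s=1}^r(\tau_s-b)_+ .
\]
\begin{enumerate}
\item[(i)] We have $\E[\Theta;\xi\le\rho^2]\preceq\rho^{2\iota-4-f(0)}$. This holds with $\ll$ if $h_s\ll\rho^{-2-\tau_s}$ for some $s$.
\item[(ii)] For an interval $J\subset(0,\infty)$, we have $\E[\Theta;\ \xi=\rho^{2+b}\text{ for some }b\in J]\ll\rho^{2\iota-4-\inf_Jf}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By finite variance, the first expectation is at most $C\rho^{2(\iota+r-2)}\prod_sh_s$. For the second, if $\xi=\rho^{2+b}$ with $b>0$, then
\[
\Theta\le C(\log^C\rho)\,\rho^{\iota(2+b)-\sum_s(\tau_s-b)_+}=C(\log^C\rho)\,\xi^\alpha\rho^{2\iota-4-f(b)},
\]
with $C$ independent of $b$. By $(M_\alpha)$, $\E[\xi^\alpha;\xi>\rho^2]\le C_m\log^{-m}\rho$ for every $m$.
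\end{proof}

Let $b_0$ be the supremum of the admissible $b$, or $0$ if there are none. Put $J_0=[0,b_0]$ and $J_1=(b_0,\infty)$. A vertex $v$ is \emph{heavy} if $\xi_v>\rho(X_v)^{2+b_0}$, and \emph{light} otherwise.

\begin{definition}[Skeletons]
Let $(v_i)_{i\in I}$ be vertices of a tree, not necessarily distinct, and let $v$ be their most recent common ancestor. If $I=\{i\}$, their \emph{skeleton} is the single leaf $i$. Otherwise, partition $I$ into blocks: each $i$ with $v_i=v$ is a singleton, and the other indices are grouped according to the child of $v$ from which $v_i$ descends. There are at least two blocks. The skeleton consists of a root, labeled heavy or light like $v$, to which the skeletons of the blocks are attached. If $X_{v_i}\in A_i$ for all $i\in I$, we say that $v$ \emph{realizes} this skeleton.
\end{definition}

There are finitely many skeletons with $I\subset[j]$. A skeleton is \emph{heavy} if it has a heavy label, and \emph{light} otherwise. If $S$ has leaf set $I$, set
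\[
\kappa_S=\inf_{J_0}\kappa_I\ \text{ if $S$ is light},\qquad\kappa_S=\inf_{J_1}\kappa_I\ \text{ if $S$ is heavy}.
\]
Call $S$ \emph{rare} if it is light and $\kappa_S>a$, or if it is heavy and $\kappa_S\ge a$. The single leaf $i$ has $\kappa_S=c_i$ and is not rare. A \emph{subskeleton} consists of a vertex of $S$ and all its descendants. Let
\[
F_S(z)=\E\big[\bP_z(\text{the root realizes }S)\big],\qquad h_S(z)=\sum_yg(y-z)F_S(y),
\]
where the expectation is over the $A_i$.

\begin{lemma}\label{lem:skel}
Suppose that no proper subskeleton of $S$ is rare. Then $F_S\preceq\rho^{-4-\kappa_S}$. If $S$ is not rare, then also $h_S\preceq\rho^{-2-\kappa_S}$. When $S$ is heavy, these bounds hold with $\ll$.
\end{lemma}
\begin{proof}
The bounds on $h_S$ follow from those on $F_S$ and \eqref{eq:smooth}. We bound $F_S$ by induction. For a leaf, this is the thinness of $A_i$.

Let $S_1,\dots,S_r$ be attached to the root of $S$. If the root $o$ realizes $S$, then each $S_s$ is realized either in the subtree of a child of $o$, these children being distinct, or by $o$ itself, in which case $S_s$ is a leaf. Given $\xi_o$, each of these $\xi_o+1$ options has probability at most $h_{S_s}(z)$. Distinct subtrees are independent, and different $S_s$ involve independent sets $A_i$. Apply a union bound to those $s$ for which $(\xi_o+1)h_{S_s}(z)<1$, and ignore the others. This gives
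\begin{equation}\label{eq:branch}
F_S(z)\le\E\Big[\prod_{s=1}^r\min\{1,\zeta h_{S_s}(z)\};\ \xi\text{ agrees with the label of the root of }S\Big].
\end{equation}

Now apply Lemma \ref{lem:vertex} with $\iota=0$ and $\tau_s=\kappa_{S_s}$. The resulting exponent is $4+\inf f$, where the infimum is over $J_0$ or $J_1$ according to the label of the root. By Lemma \ref{lem:max}, $\inf f\ge\kappa_S$, because $b^*\in J_0$ when $S$ is light and $b^*\in J_1$ when $S$ is heavy. If $S$ is heavy, then either its root is heavy and only Lemma \ref{lem:vertex}(ii) is used, or some $S_s$ is heavy. In both cases we obtain $\ll$.
\end{proof}

\begin{lemma}\label{lem:rare}
The probability that a vertex of a trajectory of $\omega$ realizes a rare skeleton tends to $0$ as $L\to\infty$.
\end{lemma}
\begin{proof}
If a skeleton is realized, so are its subskeletons. By \eqref{eq:palm}, it suffices to show that $\sum_zF_S(z)\to0$ when $S$ is rare and has no rare proper subskeleton. Lemma \ref{lem:skel} then gives $F_S\lesssim\rho^{-d}\log^{-2}\rho$. So the points with $\rho(z)>T$ contribute $O(1/\log T)$, uniformly in $x_1,\dots,x_k$.

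There are $O(T^d)$ other points. The skeleton has at least two leaves, so for every $z$ it has a leaf $i$ with $\rho_{Y_i}(z)\ge L/2$. By \eqref{eq:smooth},
\[
F_S(z)\le\sum_yg(y-z)\P(y\in A_i)\lesssim L^{-2}.
\]
Let $L\to\infty$, and then $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:thin}]
A trajectory that hits all the $A_i$ realizes a skeleton with leaf set $[j]$. Since $\kappa\ge a$ on $J_1$, all heavy skeletons with this leaf set are rare. If $c=\infty$, then $J_0=\{0\}$ and $\kappa(0)>a$, so the light ones are rare too. Lemma \ref{lem:rare} proves (i).

Now let $0<c<\infty$. Let $A'$ be the union of the ranges of the trajectories of $\omega$ that realize a light skeleton with leaf set $[j]$. By Lemma \ref{lem:rare}, $\P(A\ne A')\to0$. The interval $J_0$ contains an admissible point, so no light skeleton is rare. Hence $h_S\preceq\rho^{-2-\kappa_S}$ for all light $S$. It remains to prove that $A'$ is $c$-thin.

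\medskip\noindent\textit{The exponents.}
For a nonempty $I\subset[j]$, let $\chi_I=\inf_{b\in J_0}(\kappa_I(b)-b)$. We claim that
\begin{equation}\label{eq:chi}
0<\chi_I\le a,\qquad\chi_{I\sqcup I'}\le\chi_I+\chi_{I'},\qquad\chi_{[j]}\ge c+4 .
\end{equation}
For the first property, $\kappa_I(b)-b\ge b+(c_i-b)_+\ge c_i$ for $i\in I$, while $\kappa_I(b)\le a$ for admissible $b$. For the second, if $b\ge b'$, then $\kappa_{I\sqcup I'}(b)-\kappa_I(b)=\sum_{i\in I'}(c_i-b)_+\le\kappa_{I'}(b')-b'$, and the case $b<b'$ is symmetric. For the third, $\kappa(b)-b\ge c+4$ for admissible $b$, because $c>0$. Letting such $b$ tend to $b_0$ gives $a-b_0\ge c+4$. If $b\in J_0$ is not admissible, then $\kappa(b)-b\ge a-b_0$. This proves \eqref{eq:chi}.

\medskip\noindent\textit{Decomposition along the spine.}
By \eqref{eq:palm}, $\P(y\in A')$ is at most a constant times the probability that a trajectory with law $\bQ_y$ contains vertices $v_1,\dots,v_j$ with $X_{v_i}\in A_i$ and a light skeleton. Group the indices $i$ according to the first spine vertex that is an ancestor of $v_i$. This gives an ordered partition $(I_1,\dots,I_m)$ of $[j]$, attached to spine vertices $o_{n_1},\dots,o_{n_m}$ with $0\le n_1<\dots<n_m$.

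At $o_{n_l}$, split $I_l$ into blocks as in the definition of skeletons. Each block has a light skeleton. If there are at least two blocks, then $o_{n_l}$ is a labeled vertex of the full skeleton, so it is light. The law of the number of children of a spine vertex is bounded by $((i+1)\mu(i))_i$. Given the positions of the spine, the conditions at distinct spine vertices are independent. Arguing as for \eqref{eq:branch} and summing over $n_1,\dots,n_m$, we get
\begin{equation}\label{eq:chain}
\P(y\in A')\lesssim\sum_{(I_1,\dots,I_m)}\ \sum_{z_1,\dots,z_m}\ \prod_{l=1}^mg(z_{l-1}-z_l)\,U_{I_l}(z_l),\qquad z_0=y,
\end{equation}
where
\[
U_I(z)=\sum_S\E[\zeta^2]\,h_S(z)+\sum_{r\ge2}\ \sum_{S_1,\dots,S_r}\E\Big[\zeta\prod_{s=1}^r\min\{1,\zeta h_{S_s}(z)\};\ \xi\le\rho(z)^{2+b_0}\Big].
\]
Here $S$ runs over the light skeletons with leaf set $I$, and $S_1,\dots,S_r$ over the light skeletons whose leaf sets partition $I$.

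In the first sum, $\kappa_S\ge\chi_I$. In the second, Lemma \ref{lem:vertex} with $\iota=1$ gives the exponent $2+\inf_{J_0}f$, and $\inf_{J_0}f\ge\chi_I$ by Lemma \ref{lem:max}, since $b\le b^*$. Thus $U_I\preceq\rho^{-2-\chi_I}$.

Now sum over $z_m,z_{m-1},\dots,z_1$ in \eqref{eq:chain}. By \eqref{eq:chi} and \eqref{eq:smooth}, the function of $z_{l-1}$ obtained after summing over $z_l$ is $\preceq\rho^{-\chi_{I_l\cup\dots\cup I_m}}$. For $l=1$ this yields $\P(y\in A')\preceq\rho(y)^{-4-c}$.
\end{proof}

\subsection{Evaluation of the recursion}

\begin{lemma}\label{lem:comb}
Let $d\ge9$, $k\ge2$ and $\alpha\ge2$. Then \eqref{eq:explicit} holds. Moreover, $n_\alpha(k,d)=n(k,d)$ if $\alpha\ge p_d$.
\end{lemma}
\begin{proof}
The procedure leading to \eqref{eq:greedy} defines a scheme with $n(k,d)$ internal vertices: one parent for each leaf, and one vertex for each combination. Since $\Phi_\alpha$ is nondecreasing in each argument, $b=0$ is admissible at all of them. Hence $n_\alpha(k,d)\le n(k,d)$.

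Let $\beta=d/\alpha-2\le a/2$. An admissible $b>0$ satisfies $\lambda(b)<a$, that is $b<\beta$. The function $\lambda$ is then affine on $(0,\beta]$, with $\lambda(0+)\ge0$ and $\lambda(\beta)=a$. Therefore
\begin{equation}\label{eq:chord}
\lambda(b)\ge ab/\beta .
\end{equation}
Take a feasible scheme with the minimal number $n$ of internal vertices. Its root has at least two children, since otherwise it could be removed. Let $c_v$ be the value of $v$, and $\Sigma_v$ the sum of the values of its children.

\medskip\noindent\textit{The case $\alpha\ge p_d$.}
Here $\beta\le\gamma=\gcd(d,4)$. We prove by induction that $\Sigma_v\le a$ and $c_v=(\Sigma_v-4)_+$ for every internal $v$. In particular, all values are multiples of $\gamma$. Suppose that $b>0$ is admissible at $v$, and let $j$ be the number of children with a positive value. These values are at least $\gamma>b$, so by \eqref{eq:chord},
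\[
a>\kappa(b)=\lambda(b)+\Sigma_v-jb\ge ab/\gamma+j(\gamma-b).
\]
This gives $j<a/\gamma$. Since $a/\gamma$ is an integer, $j+1\le a/\gamma$, and so $\lambda(b)\ge(j+1)b$. Hence $\kappa(b)-b\ge\Sigma_v=\kappa(0)$. Thus $0$ is admissible and at least as good as $b$, which completes the induction. Summing over the internal vertices other than the root gives $a\ge\Sigma_{\mathrm{root}}\ge ka-4(n-1)$, that is $n\ge n(k,d)$.

\medskip\noindent\textit{Proof of \eqref{eq:explicit}.}
Note that $4s_\alpha=a-\beta$. If $\beta\le0$, then $\alpha\ge p_d$ and all three terms of \eqref{eq:explicit} equal $n(k,d)$. Let $\beta>0$, and set $\Delta_v=(\beta\deg v-a)_+$. If $v$ has $j$ children and $b$ is admissible at $v$, then $\kappa(b)\ge\Sigma_v+ab/\beta-jb$ by \eqref{eq:chord}, and $b<\beta$. Consequently
\[
c_v\ge\Sigma_v-4-\Delta_v\quad\text{for }v\ne\mathrm{root},\qquad a\ge\Sigma_{\mathrm{root}}-\Delta_{\mathrm{root}} .
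\]
Over the internal vertices, the numbers $\deg v-2$ are nonnegative and sum to $k-2$. The map $x\mapsto(\beta(x+2)-a)_+$ is convex and vanishes at $0$, so it is superadditive. Hence $\sum_v\Delta_v\le(k\beta-a)_+$, and
\[
4(n-1)\ge(k-1)a-(k\beta-a)_+=\min\{(k-1)a,\,4ks_\alpha\}.
\]
This is the lower bound.

For the upper bound, join each leaf to the root through its own chain of $m=\lfloor s_\alpha\rfloor+1$ internal vertices. The children of the root have values at most $(a-4m)_+<\beta$. Any $b$ strictly between these two numbers is admissible at the root.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:allk}(ii)]
We have $p_d\ge2$ for every $d\ge9$. Apply Theorem \ref{thm:exact}(i) and Lemma \ref{lem:comb} with $\alpha=p_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alld}(i) and (ii)]
For (ii), we have $kd/(d+2k-4)>2$, so we can choose $\alpha\ge2$ with
\[
\frac{kd}{d+2k-3}<\alpha<\frac{kd}{d+2k-4}.
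\]
Then $(M_\alpha)$ holds, and $4ks_\alpha>(k-1)a-1$. By \eqref{eq:explicit}, the integer $4(n_\alpha(k,d)-1)$ is at least $(k-1)a$. We conclude by Theorems \ref{thm:exact}(i) and \ref{thm:allk}(i).

For (i), the upper bound is Theorem \ref{thm:allk}(i) when $d\ge9$. When $d\le8$, Lemma \ref{lem:spine} shows that two independent trajectories intersect, because $\sum_{r\text{ dyadic}}1/\log r=\infty$. So $N_2\le2$ by Lemma \ref{lem:red}(i).

The lower bound is the argument of \cite[Section 3.3]{V}, which needs only finite variance. By \eqref{eq:palm}, a sum over the most recent common ancestor gives $\nu(w\text{ hits }x\text{ and }y)\lesssim G(x-y)$. By the Mecke formula, a chain of $n$ distinct trajectories joins $x$ to $y$ with probability $O(G^{*n}(x-y))$. By \eqref{eq:conv}, this tends to $0$ as $\|x-y\|\to\infty$ when $4n<d$. Lemma \ref{lem:red}(ii) concludes the proof.
\end{proof}

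\end{document}
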